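\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}. }
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1}. }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title[A phase transition for the Falicov--Kimball model]{A phase transition for the Falicov--Kimball model and the asymmetric Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Falicov--Kimball model away from half filling has a first-order phase transition at low temperature in every dimension $d\geq2$, as conjectured by Freericks, Lieb and Ueltschi. The result extends to the Hubbard model with a small hopping for one spin component. It holds for arbitrarily weak repulsion when the light particles are dilute.
\end{abstract}

\section*{1. Introduction}

Let $d\geq2$ and $\mathbf T_\ell=(\mathbf Z/\ell\mathbf Z)^d$, and put $(hf)(x)=\sum_{|y-x|=1}(f(x)-f(y))$. The symbol of $h$ is $\varepsilon(k)=2\sum_i(1-\cos k_i)$, with range $[0,4d]$. Consider light fermions $a_x$ and heavy fermions $b_x$ on $\mathbf T_\ell$, and write $w_x=b_x^*b_x$. The {\it asymmetric Hubbard model} has the Hamiltonian
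\[
H=\sum_{x,y}h_{xy}a_x^*a_y-t\sum_{|x-y|=1}b_x^*b_y+U\sum_xw_xa_x^*a_x-\mu N_a-\nu N_b,\tag{1.1}
\]
where $U>0$ and $N_a$, $N_b$ are the particle numbers. If the two species are read as spin directions, then $t=1$ is the usual Hubbard model. For $t=0$ the $w_x\in\{0,1\}$ are classical variables, and (1.1) is the {\it Falicov--Kimball model} \cite{FK}.

At inverse temperature $\beta$, the pressure
\[
P(\mu,\nu)=\lim_{\ell\to\infty}\frac1{\beta\ell^d}\log\Tr e^{-\beta H}\tag{1.2}
\]
is a convex function whose derivatives are the two densities. A jump of a derivative is a {\it first-order phase transition}. We denote by $\langle\cdot\rangle_{\ell,N}$ the Gibbs state conditioned on $N_b=N$. When $w\equiv\sigma\in\{0,1\}$, the light particles are free and have the pressure
\[
p_\sigma(\mu)=\int\varphi(\varepsilon(k)+\sigma U)\,dk,\qquad
\varphi(E)=\frac1\beta\log\bigl(1+e^{-\beta(E-\mu)}\bigr).\tag{1.3}
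\]
Here and below, $dk$ is the normalized measure on $[-\pi,\pi]^d$. For $0<\mu<4d$ the phase $w\equiv0$ is a metal, and its density $p_0'(\mu)$ tends to the measure of $\{\varepsilon<\mu\}$ as $\beta\to\infty$.

At half filling, Kennedy and Lieb \cite{KL} proved chessboard order at low temperature for $t=0$; see \cite{DFF2} for small $t$. Away from half filling, Freericks and Falicov \cite{FF} predicted that the two species segregate. This was shown for ground states in one dimension by Lemberger \cite{Le}, and in infinite dimension in \cite{FGM}.

For $2\leq d<\infty$, segregation is a question about sums of eigenvalues. Li and Yau \cite{LY} proved that the Dirichlet eigenvalues of a domain $\Omega\subset\mathbf R^d$ satisfy
\[
\sum_{j=1}^N\lambda_j\geq\frac d{d+2}\,\frac{4\pi^2}{(B_d|\Omega|)^{2/d}}\,N^{1+\frac2d},\tag{1.4}
\]
where $B_d$ is the volume of the unit ball. In their argument, Bessel's inequality bounds the Fourier density $\sum_j|\widehat u_j|^2$ of the eigenfunctions, and the energy is least when this density is a step function. The density cannot be a step function, and measuring this failure produces a remainder. In this way Melas \cite{M} improved (1.4), and Cheng and Wei \cite{CW} obtained two further terms for the clamped plate.

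On the lattice, Freericks, Lieb and Ueltschi \cite{FLU} (see also \cite{Go}) proved for finite $\Omega\subset\mathbf Z^d$ that
\[
\sum_{j=1}^N\lambda_j\geq|\Omega|\,e(n)+\alpha(n)\,|\partial\Omega|,\qquad n=N/|\Omega|,\tag{1.5}
\]
where $e(n)$ is the ground state energy per site of free fermions and $\alpha(n)>0$ for $0<n<1$. They deduced that the ground states segregate for $t=0$ and large $U$. Ueltschi \cite{U} extended this to small $t$. For positive temperature, large $U$ and a fixed density of heavy particles, it is shown in \cite{FLU} that
\[
\lim_{|x-y|\to\infty}\ \lim_{\beta\to\infty}\ \lim_{\ell\to\infty}\bigl\langle(w_x-w_y)^2\bigr\rangle_{\ell,N}=0.\tag{1.6}
\]
This does not give order at any fixed temperature, since the same statement holds for the Ising chain. The following was left open in \cite[Section 1.3]{FLU}.

\head{Conjecture of Freericks, Lieb and Ueltschi}{\it Let $t=0$ and $0<\mu<4d$, and let $U$ be large. At low temperature, both densities are discontinuous functions of the chemical potentials. Moreover, at a fixed density of heavy particles,
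\[
\lim_{\beta\to\infty}\ \lim_{|x-y|\to\infty}\ \lim_{\ell\to\infty}\bigl\langle(w_x-w_y)^2\bigr\rangle_{\ell,N}=0.\tag{1.7}
\]}

The contour theory of quantum lattice systems \cite{BKU}, \cite{DFF1} treats small perturbations of gapped classical ground states, so it does not apply here. One of the two phases has a Fermi surface, and it transmits many-body forces whose range diverges as $\beta\to\infty$.

We settle the conjecture, and we do so for the full quantum model (1.1). The remainder in a Li--Yau inequality serves as a surface tension. It makes defects exponentially rare in $\beta$, while the range of the forces is only a power of $\beta$. Our result is the following.

\head{Theorem}{\it Let $d\geq2$ and $0<\bar\mu<4d$. There are $C_0,c_0>0$, depending only on $d$ and $\bar\mu$, with the following property. If
\[
0<\mu\leq\bar\mu,\qquad C_0\mu\leq U<\infty,\qquad|t|\leq c_0\,\mu^{1+\frac d2},\tag{1.8}
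\]
then there are $c,\beta_0>0$ such that, for every $\beta\geq\beta_0$:

{\rm(i)} There is $\nu_*$ with $|\nu_*-p_0+p_1|\leq e^{-c\beta}$ such that the one-sided derivatives of $P$ at $(\mu,\nu_*)$ satisfy
\[
\begin{aligned}
\partial_\nu^-P&\leq e^{-c\beta},&\qquad\partial_\nu^+P&\geq1-e^{-c\beta},\\
\partial_\mu^-P&\leq e^{-c\beta},&\qquad\partial_\mu^+P&\geq p_0'(\mu)-e^{-c\beta}.
\end{aligned}\tag{1.9}
\]

{\rm(ii)} For all $x,y\in\mathbf Z^d$,
\[
\limsup_{\ell\to\infty}\ \max_{0\leq N\leq\ell^d}\bigl\langle(w_x-w_y)^2\bigr\rangle_{\ell,N}\leq e^{-c\beta}.\tag{1.10}
\]
The constants $c$ and $\beta_0$ are independent of $t$ and locally uniform in $(\mu,U)$.}

\head{Corollary}{\it Let $d\geq2$ and $0<\bar r<1$. There are $C_1,c_1>0$, depending only on $d$ and $\bar r$, with the following property. Let $n_a,n_b\in(0,1)$ and suppose that
\[
r:=\frac{n_a}{1-n_b}\leq\bar r,\qquad C_1r^{\frac2d}\leq U<\infty,\qquad|t|\leq c_1r^{1+\frac2d}.
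\]
Let $\langle\cdot\rangle_\ell$ be the Gibbs states with both particle numbers fixed, where $N_a/\ell^d\to n_a$ and $N_b/\ell^d\to n_b$. Then, for some $c>0$, all large $\beta$ and all $x,y\in\mathbf Z^d$,
\[
\liminf_{\ell\to\infty}\,\langle w_xw_y\rangle_\ell-n_b^2\geq n_b(1-n_b)-e^{-c\beta}.\tag{1.11}
\]}

\head{Remark 1}Inequality (1.10) gives (1.7), with the two inner limits read as upper limits. It also holds in the grand canonical state for every $\nu$, because that state is a mixture of the $\langle\cdot\rangle_{\ell,N}$. The Corollary covers every $U>0$ once $r$ is small, whereas the ground state bound of \cite{FLU} requires $U$ to be of order $r^{-1-2/d}$. Nothing is claimed for $t=1$.

\head{Remark 2}The use of the Li--Yau method in this model is due to \cite{FLU}. Identity (2.3) below is a finite-$U$ form of the remainder identity in \cite{FLP}, and our use of off-diagonal entries is in the spirit of \cite{FLLS}. The expansion in paths is as in \cite{BKU} and \cite{DFF1}, the perturbation bound for determinants is that of \cite{SS}, and decoupling parameters go back to \cite{GJS}. The fixed point argument in Lemma 2.6 is that of Pirogov and Sinai \cite{PS}.

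\section*{2. Proof of results}

We write $u_\pm=\max\{\pm u,0\}$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. The positive constants $c,C$ never depend on $\beta$, $\ell$ or $t$. They, and the meaning of ``$\beta$ large'', are locally uniform in $(\mu,U)$. For a configuration $w$, let $|\partial w|$ be the number of {\it broken} bonds, that is, of bonds $\{x,y\}$ with $w_x\neq w_y$.

The first two lemmas provide the surface tension.

\head{Lemma 2.1}{\it Let $0<m\leq\bar m<4d$, $T(k)=\varepsilon(k)-m$ and $\kappa\in[-\pi,\pi]^d$. With constants depending only on $d$ and $\bar m$,
\[
\begin{aligned}
Q(\kappa)&:=\int\min\{T_-(k),T_+(k+\kappa)\}\,dk\geq c\,m^{\frac d2}\min\{m,|\kappa|^2\},\\
R(\kappa)&:=\int|T_-(k+\kappa)-T_-(k)|^2\,dk\leq C\,m^{1+\frac d2}\min\{m,|\kappa|^2\}.
\end{aligned}\tag{2.1}
\]}

\pf{Proof}The function $T_-$ is supported in $|k|\leq C\sqrt m$, is bounded by $m$, and has Lipschitz constant at most $C\sqrt m$. This gives the bound on $R$.

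By symmetry we may assume $\kappa_1=\max_i|\kappa_i|>0$. Since $Q$ is even, $2Q$ is the integral of $\min\{|T(k)|,|T(k+\kappa)|\}$ over the set where $T(k)$ and $T(k+\kappa)$ have opposite signs. Fix a small $\delta=\delta(d,\bar m)>0$ and restrict $k_2,\dots,k_d$ by
\[
(1-\delta)\,m/d\leq2-2\cos k_i\leq m/d.
\]
These values form a set of measure at least $c\,m^{(d-1)/2}$. For each of them, $T(k)=f(k_1)$, where $f(u)=2\cos u_0-2\cos u$ and $c\sqrt m\leq u_0\leq\pi-c$. Hence $|f(u)|\geq c\sqrt m\operatorname{dist}(u,\{\pm u_0\})$ on the circle. Also $T(k+\kappa)=f(k_1+\kappa_1)+f_0$, with $f_0$ independent of $k_1$.

If $f_0\geq0$, take the arc on which $f(k_1)<0<f(k_1+\kappa_1)$. If $f_0<0$, take the arc on which both inequalities are reversed. Either arc has length $l=\min\{\kappa_1,2u_0,2\pi-2u_0\}\geq c\min\{\sqrt m,|\kappa|\}$. On its middle third, $T(k)$ and $T(k+\kappa)$ have opposite signs and modulus at least $c\sqrt m\,l$. Integrating gives the bound on $Q$. \done

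Let $p_\sigma^\ell$ be defined by (1.3), with the integral replaced by the average over the momenta of $\mathbf T_\ell$.

\head{Lemma 2.2}{\it There are $C_0\geq4$ and $c'>0$, depending only on $d$ and $\bar\mu$, with the following property. Let $0<\mu\leq\bar\mu$, $U\geq C_0\mu$ and $J=c'\mu^{1+d/2}$. For large $\beta$ and every $w:\mathbf T_\ell\to\{0,1\}$,
\[
\Tr\varphi(h+Uw)\leq\sum_xp^\ell_{w_x}-2J|\partial w|+\frac C\ell\min\Bigl\{\sum_xw_x,\sum_x(1-w_x)\Bigr\}.\tag{2.2}
\]
This remains true, with the same $J$, if the parameter $\mu$ in $\varphi$ and $p^\ell_\sigma$ is moved by at most $1/\beta$.}

\pf{Proof}Put $\bar m=(\bar\mu+4d)/2$ and $I=[\mu/2,\min\{2\mu,\bar m\}]$. Fix first $m\in I$, and let $T=h-m$ and $\chi=1-w$. Let $\Pi$ be the projection onto the eigenfunctions of $h+Uw$ with eigenvalue below $m$. Expanding $T_-=(\chi+w)T_-(\chi+w)$, we find
\[
\begin{aligned}
\Delta&:=\Tr\chi T_--\Tr(T+Uw)_-\\
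&=\|T_-^{1/2}\chi(1-\Pi)\|_2^2+\|\Pi T_+^{1/2}\|_2^2+U\|w\Pi\|_2^2\\
&\qquad-\Tr(wT_-w\Pi)-2\operatorname{Re}\Tr(wT_-\chi\Pi w).
\end{aligned}\tag{2.3}
\]
The first term is the defect in Bessel's inequality for the plane waves cut off by $\chi$. The second is the Fourier density outside the Fermi sea. Both are weighted by $|T|$.

These two terms cannot both be small. Indeed, $\chi=\chi(1-\Pi)+\Pi-w\Pi$. Take matrix elements between normalized plane waves, and use $T_-\leq m$. This gives
\[
\frac13\sum_{k,k'}\min\{T_-(k),T_+(k')\}\,|w_{kk'}|^2\leq\|T_-^{1/2}\chi(1-\Pi)\|_2^2+\|\Pi T_+^{1/2}\|_2^2+m\|w\Pi\|_2^2.
\]
The last line of (2.3) is at least $-m\|w\Pi\|_2^2-2\|wT_-\chi\|_2\|w\Pi\|_2$, and $\|wT_-\chi\|_2^2=\frac12\|[T_-,w]\|_2^2$. Minimizing over the value of $\|w\Pi\|_2$, we obtain
\[
\Delta\geq\frac1{\ell^d}\sum_{\kappa\neq0}|\widehat w(\kappa)|^2\Bigl(\frac{Q_\ell(\kappa)}3-\frac{R_\ell(\kappa)}{2(U-2m)}\Bigr).\tag{2.4}
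\]
Here $\widehat w(\kappa)=\sum_xw_xe^{-i\kappa\cdot x}$, and $Q_\ell$, $R_\ell$ are the Riemann sums for $Q$, $R$. They differ from $Q$, $R$ by at most $C/\ell$.

By Lemma 2.1, if $C_0$ is large enough, the bracket in (2.4) is at least $c\,m^{1+d/2}\varepsilon(\kappa)-C/\ell$, with $c=c(d,\bar\mu)$. Moreover $\ell^{-d}\sum_\kappa|\widehat w|^2\varepsilon=|\partial w|$, and $\ell^{-d}\sum_{\kappa\neq0}|\widehat w|^2$ is at most the minimum in (2.2). Thus, for a suitable $c'$, $\Delta$ is at least $4J|\partial w|$ minus the last term of (2.2).

For arbitrary real $m$, delete the off-diagonal entries of $h$ on the broken bonds. This changes the trace of the negative part by at most $|\partial w|$. What remains is the direct sum of two compressions, and therefore
\[
\Tr(T+Uw)_-\leq\Tr\chi T_-+\Tr w(T+U)_-+|\partial w|.\tag{2.5}
\]
Finally, $\varphi(E)=\int(E-m)_-\,\varphi''(m)\,dm$, and $\varphi''$ is a probability density with mass at most $Ce^{-c\beta}$ outside $I$. The same is true after $\mu$ is moved by $1/\beta$. Integrate the bound on $\Delta$ over $I$, and (2.5) over the complement of $I$. This proves (2.2). \done

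From now on we assume (1.8), with $c_0$ chosen so that $e|t|\leq J/2$, and we take $\beta$ large. We fix $v\in\mathbf Z^d$ and add the term $-\lambda\sum_x(w_x-w_{x+v})^2$ to $H$. The resulting pressure $P(\mu,\nu,\lambda)$ is jointly convex.

A {\it path} is a piecewise constant family of configurations $w(s)$, $0\leq s\leq\beta$, with $w(\beta)=w(0)$. It has a finite number $j(w)$ of jumps, each of which moves one heavy particle to an empty neighboring site. Let $G_w$ be the value at time $\beta$ of the solution of $G'=-(h+Uw(s)-\mu)G$, $G(0)=1$. Duhamel's expansion in $t$ gives
\[
\Tr e^{-\beta H}=\int d\omega(w)\,e^{\beta\nu\sum_xw_x(0)+\lambda A(w)}\det(1+G_w),\tag{2.6}
\]
where $A(w)=\int_0^\beta\sum_x(w_x-w_{x+v})^2ds$. The integral sums over the initial configuration and the sequence of jumps, with the measure $\pm t^jds_1\cdots ds_j$ on the ordered jump times. The sign is that of the permutation of the heavy particles.

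The determinant need not be positive and may vanish, so we use only upper bounds for it. For every matrix $W$,
\[
|\det(1+G_w+W)|\leq\exp\Bigl(\|W\|_1+\int_0^\beta\Tr\varphi(h+Uw(s))\,ds\Bigr).\tag{2.7}
\]
To see this, let $\Gamma(G)$ be the second quantization of $G$, so that $\det(1+G)=\Tr\Gamma(G)$. We have $\Gamma(G+|f\rangle\langle g|)=\Gamma(G)+a^*(f)\Gamma(G)a(g)$. By the singular value decomposition of $W$, it follows that $\|\Gamma(G_w+W)\|_1\leq e^{\|W\|_1}\|\Gamma(G_w)\|_1$. Now $\Gamma(G_w)$ is a product over the intervals between jumps. H\"older's inequality, with exponent $\beta/s$ for an interval of length $s$, gives (2.7).

Next, consider the paths on the whole torus, or the paths with prescribed values outside a finite set $S$ of sites. In the first case put $S=\mathbf T_\ell$. Then
\[
\int|d\omega(w)|\,\exp\Bigl(j(w)-J\int_0^\beta|\partial w|\,ds\Bigr)\leq2\bigl(1+e^{-\beta J/2}\bigr)^{2d|S|}.\tag{2.8}
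\]
Indeed, the left side is $\Tr\exp(-\beta(J|\partial w|-e|t|M))$, where the matrix $M$ has entry $1$ between configurations that differ by a jump. The contribution of one bond to $M$ has norm at most $1$, and it acts only on configurations in which that bond is broken. Hence $M\leq|\partial w|$ as operators, and the trace is at most $\sum_we^{-\beta J|\partial w|/2}$. At most two configurations have the same broken bonds, which proves (2.8).

Combining (2.2) and (2.6)--(2.8) gives the upper bound in
\[
0\leq P(\mu',\nu,0)-\max\{p_0(\mu'),p_1(\mu')+\nu\}\leq e^{-\beta J/2},\qquad|\mu'-\mu|\leq1/\beta.\tag{2.9}
\]
The lower bound comes from the sectors $N_b=0$ and $N_b=\ell^d$.

We now localize the determinant. Put $L=\lceil\beta^4\rceil$, and divide $\mathbf Z^d$ into cubic {\it blocks} of side $L$. Do the same on the tori whose side is a multiple of $L$. Distances between blocks are measured in the maximum norm of the block lattice, and connectedness refers to steps of length one. Let $B^n$ be the set of blocks within distance $n$ of $B$. For a set $X$ of blocks, $|X|$ is the number of its blocks; we also write $X$ for the set of its sites.

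Let $Y$ be a finite set of blocks. Let $h^Y$ be the compression of $h$ to $Y$, and let $G_w^Y$ be the corresponding propagator. Write $\bar w$ for the constant path $w(0)$. For $B\in Y$ define
\[
\begin{aligned}
K_B^Y&=1_B\,(G^Y_w-G^Y_{\bar w})(1+G^Y_{\bar w})^{-1},\\
\Phi_B^Y&=\beta\sum_{x\in B}\bigl[\varphi(h^Y+U\bar w)(x,x)-\varphi(h^Y+U\bar w_x)(x,x)\bigr].
\end{aligned}
\]
In the last term $U\bar w_x$ is a constant. For $Y=\mathbf T_\ell$ these definitions give
\[
e^{-\beta\sum_xp^\ell_{\bar w_x}}\det(1+G_w)=\exp\Bigl(\sum_B\Phi^Y_B\Bigr)\det\Bigl(1+\sum_BK^Y_B\Bigr).\tag{2.10}
\]
A {\it link} is a pair $\xi=(B,X)$, where $X$ is a finite connected set of blocks with $B\in X\not\subset B^1$. Its size is $|\xi|=|X|$. At most $C^n$ links of size $n$ contain a given block. Put
\[
K_\xi=\sum_{B\in Y\subset X}(-1)^{|X\setminus Y|}K_B^Y,\qquad
\Phi_\xi=\sum_{B\in Y\subset X}(-1)^{|X\setminus Y|}\Phi_B^Y.
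\]
These depend only on the path in $X$. They vanish if the path is constant in space and time on $X$.

\head{Lemma 2.3}{\it If $Y\supset B^1$, then $K_B^Y=K_B^{B^1}+\sum K_\xi$, where the sum runs over the links $(B,X)$ with $X\subset Y$. The same holds for $\Phi$. For every path and every link,
\[
\|K_\xi\|_1+|\Phi_\xi|\leq e^{-\beta^2|\xi|}.\tag{2.11}
\]}

\pf{Proof}The spectrum of $h^Y+Uw(s)$ lies in $[0,4d+U]$. The functions $\varphi(E)$ and $(1+e^{-\beta(E-\mu)})^{-1}$ are analytic and bounded by $C$ within distance $1/\beta$ of this interval. By Bernstein's theorem, polynomials of degree $n$ approximate them on the interval with error $C\beta e^{-cn/\beta}$. The Dyson series of $G_w^Y$, truncated at order $n$, has error at most $e^{C\beta-n}$. Hence $K_B^Y$ and $\Phi_B^Y$ are approximated, uniformly in $Y$, by expressions of degree at most $2n$ in the operators $h^Y+Uw(s)$. The error is at most $L^de^{C\beta-cn/\beta}$, in trace norm for $K_B^Y$.

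The entries of such an expression are sums over walks of length at most $2n$ that start in $B$ and stay in $Y$. The weights of the walks do not depend on $Y$. The alternating sum over $B\in Y\subset X$ keeps exactly the walks whose set of visited blocks is $X$. Letting $n\to\infty$, we see that the alternating sum vanishes if $X$ is disconnected. The first assertion follows by M\"obius inversion.

A walk from $B$ needs more than $L$ steps to leave $B^1$, and in any $L$ consecutive steps it visits at most $3^d$ blocks. A walk that visits all blocks of a link therefore has length at least $\frac123^{-d}L|\xi|$. Choose $2n$ just below this number. The left side of (2.11) is then at most $2^{|\xi|}L^de^{C\beta-cL|\xi|/\beta}$, and $L\geq\beta^4$ gives (2.11). \done

The term $\lambda A(w)$ is absorbed as follows. For each $B$ choose a link $(B,X_B)$ whose sites include $B+v$, covariantly under translations of the block lattice. Add $\lambda\int_0^\beta\sum_{x\in B}(w_x-w_{x+v})^2ds$ to the corresponding $\Phi_\xi$. We take $\lambda\geq0$ so small, depending on $v$ and $\beta$, that this addition is at most $e^{-\beta^2|\xi|}$.

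Let $w$ be a path on $\mathbf Z^d$ that equals a constant outside a finite set. Call $B$ {\it good, with label $\sigma$}, if $w=\sigma$ on $B^1$ at all times. Adjacent good blocks have the same label. Let $\mathcal B(w)$ be the finite set of the remaining, {\it bad}, blocks. Then $K_B^{B^1}$ and $\Phi_B^{B^1}$ vanish for good $B$, and $K_\xi$ and $\Phi_\xi$ vanish unless $\xi$ contains a bad block. For complex parameters $z=(z_\xi)$ put
\[
F(w;z)=\exp\Bigl(\sum_B\Phi_B^{B^1}+\sum_\xi z_\xi\Phi_\xi\Bigr)\det\Bigl(1+\sum_BK_B^{B^1}+\sum_\xi z_\xi K_\xi\Bigr).\tag{2.12}
\]
The links of a torus that are smaller than its side agree with those of $\mathbf Z^d$. So, by Lemma 2.3, $F(w;1)$ is the limit as $\ell\to\infty$ of $e^{\lambda A(w)}$ times (2.10). For a finite set $\mathcal X$ of links, define
\[
F_{\mathcal X}(w)=\sum_{\mathcal Y\subset\mathcal X}(-1)^{|\mathcal X\setminus\mathcal Y|}F(w;1_{\mathcal Y}).
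\]
This vanishes unless every link in $\mathcal X$ contains a bad block.

\head{Lemma 2.4}{\it We have $F(w;1)=\sum_{\mathcal X}F_{\mathcal X}(w)$, and
\[
|F_{\mathcal X}(w)|\leq\exp\Bigl(2|\mathcal B(w)|-2J\int_0^\beta|\partial w|\,ds-\frac{\beta^2}2\sum_{\xi\in\mathcal X}|\xi|\Bigr).\tag{2.13}
\]}

\pf{Proof}Let $|z_\xi|\leq1+e^{\beta^2|\xi|/2}$ for $\xi\in\mathcal X$, and let $z_\xi=0$ otherwise. Then $F(w;z)$ can be evaluated on any sufficiently large torus. Put $W=\sum_\xi(z_\xi-1)K_\xi$, the sum being over the links of that torus. Only links that contain a bad block contribute, so (2.11) gives $\|W\|_1\leq e^{-\beta^2/4}|\mathcal B(w)|$. In the same way, the exponent in (2.12) differs from the exponent on the right of (2.10) by at most $|\mathcal B(w)|$. Multiplying the matrix in (2.12) on the right by $1+G_{\bar w}$, we obtain
\[
|F(w;z)|\leq e^{|\mathcal B(w)|}\,e^{-\beta\sum_xp^\ell_{\bar w_x}}\bigl|\det\bigl(1+G_w+W(1+G_{\bar w})\bigr)\bigr|.
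\]
Since $\|G_{\bar w}\|\leq e^{\beta\mu}$, the last summand has trace norm at most $|\mathcal B(w)|$. Apply (2.7) and (2.2), note that $\sum_xw_x(s)$ is constant in $s$, and let $\ell\to\infty$. The result is
\[
|F(w;z)|\leq\exp\Bigl(2|\mathcal B(w)|-2J\int_0^\beta|\partial w|\,ds\Bigr).
\]
Now $F_{\mathcal X}$ is the sum of the Taylor coefficients of those monomials that contain every $z_\xi$, $\xi\in\mathcal X$. Cauchy's estimates give (2.13). In particular $\sum_{\mathcal X}F_{\mathcal X}$ converges absolutely. Its sum is $F(w;1)$, by M\"obius inversion and the continuity of the determinant in trace norm. \done

Put $\theta=\beta L^d(\nu+p_1-p_0)$. For a cube $\Lambda$ of blocks and $\sigma\in\{0,1\}$, define
\[
Z_\Lambda^\sigma=\int d\omega(w)\,\exp\Bigl(\theta L^{-d}\sum_x(w_x(0)-\sigma)\Bigr)F(w;1),\tag{2.14}
\]
where the paths equal $\sigma$ outside $\Lambda$. By (2.6) and dominated convergence, $Z_\Lambda^\sigma$ is the limit as $\ell\to\infty$ of a ratio of two partition functions on $\mathbf T_\ell$. In the numerator $w$ is frozen to $\sigma$ outside $\Lambda$, and in the denominator it is frozen everywhere. Hence $Z_\Lambda^\sigma\geq1$, and $\log Z_\Lambda^\sigma$ is a smooth convex function of $(\nu,\lambda)$. Deleting the terms of $H$ that cross the boundary of $\Lambda$ changes both logarithms by a surface term, uniformly in $\ell$. The contributions of the outside then cancel, so
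\[
\lim_{\Lambda\uparrow\mathbf Z^d}\frac{\log Z_\Lambda^\sigma}{\beta L^d|\Lambda|}=P(\mu,\nu,\lambda)-p_\sigma-\sigma\nu.\tag{2.15}
\]

A {\it contour} $\gamma$ consists of a finite connected set $\bar\gamma$ of blocks, its {\it support}, and a label in $\{0,1\}$ on each component of the complement. The finite components are its {\it holes}, and the label of the infinite component is its {\it type}. We write $|\gamma|=|\bar\gamma|$. At most $C^n$ contours with $|\gamma|=n$ contain a given block. Two contours are {\it compatible} if their supports are at distance at least $2$. A compatible family is {\it matching} if each component of the complement of all the supports receives the same label from all adjacent contours.

Given $(w,\mathcal X)$, take as supports the connected components of the union of $\mathcal B(w)$ and the links in $\mathcal X$. The blocks adjacent to a support $\bar\gamma$ are good. In each component of the complement of $\bar\gamma$, these blocks form a connected set (see \cite[Section 7.2]{FV}), so they determine a label. We obtain a matching family of contours. Let $w^\gamma$ equal $w$ on $\bar\gamma$ and equal the labels elsewhere, and let $\mathcal X^\gamma$ consist of the links inside $\bar\gamma$. Conversely, a matching family together with such data $(w^\gamma,\mathcal X^\gamma)$ determines $(w,\mathcal X)$.

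We claim that $F_{\mathcal X}(w)=\prod_\gamma F_{\mathcal X^\gamma}(w^\gamma)$. For $z=1_{\mathcal Y}$ with $\mathcal Y\subset\mathcal X$, the nonzero rows of the operator added to $1$ in (2.12) lie in the supports. The determinant is therefore unchanged if we compress this operator to the union of the supports. The compression is block diagonal, since no $B^1$ with $B\in\bar\gamma$ meets another support. Each of its terms, and each term in the exponent, depends only on the corresponding $w^\gamma$. This proves the claim.

The measure $d\omega$ factorizes as well, since the jumps in one support permute only the particles in that support. We therefore define
\[
\rho(\gamma)=\int d\omega(w)\,\exp\Bigl(\theta L^{-d}\sum_{x\in\bar\gamma}w_x(0)\Bigr)\sum_{\mathcal X}F_{\mathcal X}(w),\tag{2.16}
\]
where $(w,\mathcal X)$ runs over the pairs whose only contour is $\gamma$. This weight is real and invariant under translations of the block lattice.

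\head{Lemma 2.5}{\it Let $\tau=\frac125^{-d}J\beta$. For $|\theta|\leq1$,
\[
|\rho(\gamma)|+|\partial_\theta\rho(\gamma)|\leq e^{-\tau|\gamma|}.
\]
The same bound holds if the integral in {\rm(2.16)} is restricted to a subset of the paths.}

\pf{Proof}Let $B$ be bad. If $w(s)$ is nonconstant on $B^2$ at every time, then the broken bonds in $B^2$ contribute at least $\beta$ to $\int_0^\beta|\partial w|\,ds$.

Otherwise $w(s_0)=\sigma$ on $B^2$ for some $s_0$, while the value $1-\sigma$ occurs in $B^1$ at some other time. Follow the path cyclically from $s_0$. The distance, counted in sites, between $B^1$ and $\{w=1-\sigma\}$ falls from more than $L$ to $0$, and by at most one per jump. So at least $L\geq J\beta$ jumps take place in $B^2$.

Each bond lies in at most $5^d$ of the sets $B^2$. Hence
\[
j(w)+J\int_0^\beta|\partial w|\,ds\geq5^{-d}J\beta\,|\mathcal B(w)|.\tag{2.17}
\]
The links in $\mathcal X$ lie in $\bar\gamma$ and cover $\bar\gamma\setminus\mathcal B(w)$. Therefore
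\[
\sum_{\mathcal X}\prod_{\xi\in\mathcal X}e^{-\beta^2|\xi|/2}\leq e^{-\beta^2(|\gamma|-|\mathcal B(w)|)/4}\prod_{\xi\subset\bar\gamma}\bigl(1+e^{-\beta^2|\xi|/4}\bigr),
\]
and the last product is at most $e^{|\gamma|}$. Together with (2.13) and (2.17), this yields
\[
|\rho(\gamma)|\leq e^{(4-2\tau)|\gamma|}\int|d\omega(w)|\exp\Bigl(j(w)-J\int_0^\beta|\partial w|\,ds\Bigr).
\]
By (2.8) the integral is at most $e^{|\gamma|}$, because $L^de^{-\beta J/2}\to0$ as $\beta\to\infty$. Differentiation in $\theta$ adds a factor of at most $|\gamma|$ to these bounds. The lemma follows for large $\beta$. \done

Put $\eta=e^{-\tau/4}$. The next lemma shows that the two phases coexist.

\head{Lemma 2.6}{\it There is $\theta_*=\theta_*(\lambda)$, with $|\theta_*|\leq2\eta$, such that at $\theta=\theta_*$
\[
|\partial_\theta\log Z_\Lambda^\sigma|\leq\eta|\Lambda|\qquad\text{for all $\Lambda$ and both $\sigma=0,1$.}
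\]}

\pf{Proof}Let $V$ be a finite set of blocks with connected complement, and let $\partial V$ be the set of its blocks adjacent to the complement. Define $Z^\sigma(V)$ as the sum over the matching families with supports in $V\setminus\partial V$ and exterior label $\sigma$. The weight of a family is $\prod\rho(\gamma)$, times $e^\theta$ for each block of $V$ that lies outside the supports and has label $1$.

For a function $\zeta$ on the contours of type $\sigma$, let $\Xi(V;\zeta)$ be the sum of $\prod\zeta(\gamma)$ over the compatible families of such contours in $V\setminus\partial V$. No matching is required here. In $Z^\sigma(V)$, sum first over the outermost contours. Multiply and divide by $Z^\sigma(D)$ for each hole $D$ with label $1-\sigma$, and iterate. As long as no denominator vanishes, this gives
\[
Z^\sigma(V)=e^{\sigma\theta|V|}\,\Xi(V;\zeta^\sigma),\qquad
\zeta^\sigma(\gamma)=e^{-\sigma\theta|\gamma|}\rho(\gamma)\prod_D\frac{Z^{1-\sigma}(D)}{Z^\sigma(D)},\tag{2.18}
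\]
where $D$ runs over the holes of $\gamma$ with label $1-\sigma$.

We use the cluster expansion of Koteck\'y and Preiss \cite{KP} (see also \cite[Chapters 5 and 7]{FV}) in the following form. Let $\tau$ be large, depending on $d$, and let $\zeta$ be real with $|\zeta(\gamma)|\leq e^{-\tau|\gamma|/2}$. Then $\Xi(V;\zeta)>0$, and removing all contours incompatible with a given $\gamma$ multiplies $\Xi$ by a factor of modulus at most $e^{|\gamma|}$. If $\zeta$ is also translation invariant, there is a number $g(\zeta)$, continuous under pointwise convergence of $\zeta$, such that
\[
|g(\zeta)|\leq\eta,\qquad\bigl|\log\Xi(V;\zeta)-g(\zeta)|V|\bigr|\leq\eta|\partial V|.\tag{2.19}
\]

Consider the triples $(\zeta^0,\zeta^1,\theta)$ in which $\zeta^0$ and $\zeta^1$ are translation invariant functions of this kind and $|\theta|\leq1$. They form a compact convex set in the product topology. Map such a triple to
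\[
\tilde\zeta^\sigma(\gamma)=e^{-\sigma\theta|\gamma|}\rho(\gamma)\prod_D\frac{\Xi(D;\zeta^{1-\sigma})\,e^{-g(\zeta^{1-\sigma})|D|}}{\Xi(D;\zeta^\sigma)\,e^{-g(\zeta^\sigma)|D|}},\qquad\tilde\theta=g(\zeta^0)-g(\zeta^1).
\]
Since $\sum_D|\partial D|\leq3^d|\gamma|$, Lemma 2.5 and (2.19) give $|\tilde\zeta^\sigma(\gamma)|\leq e^{(2-\tau)|\gamma|}$ and $|\tilde\theta|\leq2\eta$. The map is continuous and sends the set into itself. By the Schauder--Tychonoff theorem it has a fixed point, whose last component we call $\theta_*$.

At the fixed point, $g(\zeta^\sigma)+\sigma\theta_*$ does not depend on $\sigma$. Induction on $|V|$ now shows that, at $\theta=\theta_*$, every $Z^\sigma(V)$ is positive and the $\zeta^\sigma$ of the fixed point are those of (2.18). For each $V$, the identity (2.18) persists in a neighborhood of $\theta_*$, so it can be differentiated.

We claim that, at $\theta_*$,
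\[
\bigl|\partial_\theta\log Z^\sigma(V)-\sigma|V|\bigr|\leq\eta|V|.\tag{2.20}
\]
Suppose this holds for all smaller sets, and let $\gamma$ be a contour in $V$. Since $\sum_D|D|\leq|\gamma|^d$, Lemma 2.5 gives
\[
|\partial_\theta\zeta^\sigma(\gamma)|\leq4|\gamma|^de^{(2-\tau)|\gamma|}\leq e^{-\tau|\gamma|/2}.
\]
Hence $|\partial_\theta\log\Xi(V;\zeta^\sigma)|\leq\sum_\gamma e^{(1-\tau/2)|\gamma|}\leq\eta|V|$. This proves (2.20) by induction.

Finally, expand $Z_\Lambda^\sigma$ into contours by Lemma 2.4; the expansion converges absolutely. A hole $D$ with label $1-\sigma$ has $\partial D\subset\Lambda$. Since the complement of $\Lambda$ is connected, $D\subset\Lambda$, and the contours inside $D$ are not affected by the boundary condition. The derivation of (2.18) therefore gives $Z_\Lambda^\sigma=\Xi(\mathbf Z^d;\zeta^\sigma_\Lambda)$. Here $\zeta_\Lambda^\sigma$ is defined by (2.18), with the integral in $\rho(\gamma)$ restricted to the paths that equal $\sigma$ outside $\Lambda$.

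Only contours that meet $\Lambda$ contribute, and only finitely many different holes $D$ occur. By Lemma 2.5, the sum can therefore be differentiated term by term near $\theta_*$, and $\zeta^\sigma_\Lambda$ and its derivative obey the same bounds as before. Thus
\[
|\partial_\theta\log Z_\Lambda^\sigma|\leq\sum_{\bar\gamma\cap\Lambda\neq\emptyset}e^{(1-\tau/2)|\gamma|}\leq\eta|\Lambda|.
\]
This is the assertion. \done

\pf{Proof of Theorem}Let $\nu_*(\lambda)=p_0-p_1+\theta_*(\lambda)/(\beta L^d)$. The derivatives of $\log Z_\Lambda^\sigma$ are limits of Gibbs expectations:
\[
\partial_\theta\log Z_\Lambda^\sigma=L^{-d}\sum_x\langle w_x-\sigma\rangle,\qquad
\partial_\lambda\log Z_\Lambda^\sigma=\beta\sum_x\bigl\langle(w_x-w_{x+v})^2\bigr\rangle.
\]
The sign of $w_x-\sigma$ is fixed, and $(w_x-w_y)^2\leq|w_x-\sigma|+|w_y-\sigma|$. Hence Lemma 2.6 controls both derivatives. By (2.15) and convexity, the function $P(\mu,\cdot,\cdot)$ has, at the point $(\nu_*(\lambda),\lambda)$, two subgradients $(n_\sigma,q_\sigma)$, $\sigma=0,1$, with
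\[
|n_\sigma-\sigma|\leq\eta,\qquad q_\sigma\leq2\eta.\tag{2.21}
\]
For $\lambda=0$ and $\nu_*=\nu_*(0)$, this gives the first line of (1.9).

For the second line keep $\lambda=0$, and extend $n_\sigma$ to a subgradient $(n'_\sigma,n_\sigma)$ of $P(\cdot,\cdot,0)$ at $(\mu,\nu_*)$. Test the subgradient inequality at the point $(\mu+\delta,\nu_*+2\sigma-1)$, where $\delta=\pm\sqrt\eta$. At this point the maximum in (2.9) is attained by the phase $\sigma$. Using (2.9) at both points, together with (2.21), we get
\[
n'_\sigma\delta\leq p_\sigma(\mu+\delta)-p_\sigma(\mu)+2\eta.
\]
Since $0\leq p_\sigma''\leq\beta$, it follows that
\[
|n'_\sigma-p'_\sigma(\mu)|\leq(\beta+2)\sqrt\eta.\tag{2.22}
\]
As $p_1'(\mu)\leq e^{-\beta(U-\mu)}$, this proves (i).

For (ii), we first show that every subgradient $(n,q)$ of $P(\mu,\cdot,\cdot)$ at any point $(\nu,0)$ satisfies
\[
q\leq2\eta\qquad\text{if }\eta\leq n\leq1-\eta.\tag{2.23}
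\]
Take an admissible $\lambda>0$. By (2.21), a convex combination of the two subgradients at $(\nu_*(\lambda),\lambda)$ has the form $(n,q')$ with $q'\leq2\eta$. Subgradients of a convex function are monotone, so $(q'-q)\lambda\geq0$. This proves (2.23). Note that $\lambda$ depends on $v$, but $\eta$ does not.

Now let $v=y-x$. Take any sequence of sides $\ell\to\infty$ and numbers $N_\ell$ along which $N_\ell/\ell^d\to n$ and $\langle(w_x-w_y)^2\rangle_{\ell,N_\ell}\to q$. The states are translation invariant, so $q\leq2\min\{n,1-n\}$. We may therefore assume that $\eta\leq n\leq1-\eta$.

Let $f_\ell(\lambda)$ be $(\beta\ell^d)^{-1}$ times the logarithm of the partition function with $N_b=N_\ell$ and $\nu=0$. It is convex in $\lambda$, and $f_\ell'(0)\to q$. By the equivalence of ensembles,
\[
\lim f_\ell(0)=\min_\nu\{P(\mu,\nu,0)-\nu n\}.
\]
Indeed, cutting the torus into cubes shows that the limit exists and is concave in $n$. The pressure is its Legendre transform, because $N_b$ takes only $\ell^d+1$ values. If $\nu$ attains the minimum, then for all real $\nu'$ and $\lambda$,
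\[
P(\mu,\nu',\lambda)\geq\nu'n+\limsup f_\ell(\lambda)\geq P(\mu,\nu,0)+(\nu'-\nu)n+\lambda q.
\]
So $(n,q)$ is a subgradient at $(\nu,0)$, and (2.23) gives $q\leq2\eta$. Since $\eta=\exp(-5^{-d}J\beta/8)$, we obtain (1.10). \done

\pf{Proof of Corollary}For $0<u<1$, let $\mu_F(u)$ be the level at which $\{\varepsilon<\mu_F(u)\}$ has measure $u$. It is comparable to $u^{2/d}$. Put
\[
\bar\mu=\tfrac12(\mu_F(\bar r)+4d),\qquad\mu_-=\tfrac12\mu_F(r),\qquad\mu_+=\min\{2\mu_F(r),\bar\mu\}.
\]
For suitable $C_1$ and $c_1$, condition (1.8) holds for all $\mu\in[\mu_-,\mu_+]$.

Let $q$ be a limit point of $\langle(w_x-w_y)^2\rangle_\ell$, and put $v=y-x$. Repeat the last argument with both particle numbers fixed. It shows that $(n_a,n_b,q)$ is a subgradient of $P$ at some point $(\mu,\nu,0)$.

We next locate $\mu$. By (2.21) and (2.22), at the coexistence points belonging to $\mu_\pm$, the function $P(\cdot,\cdot,0)$ has subgradients $(n_\pm,n_b)$ with
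\[
n_\pm=(1-n_b)\,p_0'(\mu_\pm)+o(1)\qquad\text{as }\beta\to\infty.
\]
Hence $n_-<n_a<n_+$ for large $\beta$. Monotonicity of subgradients gives $(n_\pm-n_a)(\mu_\pm-\mu)\geq0$, so $\mu_-\leq\mu\leq\mu_+$.

Thus (2.23) applies at this $\mu$, and $q\leq e^{-c\beta}$. Since $w_xw_y=\frac12(w_x+w_y)-\frac12(w_x-w_y)^2$, inequality (1.11) follows. \done

\end{document}
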